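# The antithetic multilevel particle filter: a counterexample and a short proof of the correct bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theorem 4.1 of Jasra, Maama and Ombao (arXiv:2301.12371, January 2023) states that level $l$ of their filter contributes $\Delta_l/N_l$ to the mean square error, up to lower-order terms. This theorem cannot be proved at full strength, because it is false. We give a counterexample that satisfies all its hypotheses and covers every resampling coupling the algorithm allows. We then prove the correct bound, of order $\Delta_l^{1/2}/N_l$, and show that it is sharp. The same argument proves the claimed bound in full when the noise commutes. It also proves it for all models after one change to the resampling step. The upper bounds take four short lemmas and rely on no cited result.

## 1. The claim

### Model and scheme

The signal solves $dX_t=\alpha(X_t)\,dt+\beta(X_t)\,dB_t$ in $\mathbb R^d$, with $X_0=x_0$. The likelihood of the observation at time $p\in\mathbb N$ is $g_p$. Our upper bounds use only the following assumption.

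**(H)** The coefficients $\alpha,\beta$ are bounded and $C^2$, with bounded first and second derivatives. Each $g_p$ is Lipschitz, bounded, and bounded away from zero. The test function $\varphi$ is bounded and Lipschitz.

The hypotheses of [1] are (H), uniform positive definiteness of $\beta\beta^\top$, and $g_p,\varphi\in C_b^2$.

Let $h_{ijk}=\frac12\sum_m\beta_{mk}\partial_m\beta_{ij}$, and let $h(x)[z,z']$ be the vector with components $\sum_{j,k}h_{ijk}(x)z_jz_k'$. The truncated Milstein step is
$$
\Psi_\Delta(x,z)=x+\alpha(x)\Delta+\beta(x)z+H_\Delta(x,z),\qquad H_\Delta(x,z)=h(x)[z,z]-\Delta\sum_j h_{\cdot jj}(x).
$$
In [1] the last sum is misprinted as $\sum_{j,k}h_{\cdot jk}$. All our results hold under both readings, except that those on commuting noise refer to the standard scheme above.

Put $\Delta_l=2^{-l}$. Let $P^l$ be the Markov kernel of $2^l$ steps of $\Psi_{\Delta_l}$, driven by independent $z_1,z_2,\ldots\sim\mathcal N(0,\Delta_lI)$. The level-$l$ filter $\pi_p^l$ is given by
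$$
\gamma_0^l(\psi)=\psi(x_0),\qquad \gamma_p^l(\psi)=\gamma_{p-1}^l\big(P^l(g_p\psi)\big),\qquad \pi_p^l=\gamma_p^l/\gamma_p^l(1).
$$

The *coupled move* of Giles and Szpruch [2] advances three points by one unit of time:

- the fine point (f) uses $\Psi_{\Delta_l}$ with $z_1,z_2,z_3,z_4,\dots$;
- the antithetic point (a) uses $\Psi_{\Delta_l}$ with $z_2,z_1,z_4,z_3,\dots$;
- the coarse point (c) uses $\Psi_{2\Delta_l}$ with $z_1+z_2,\ z_3+z_4,\dots$.

On $P$, $\gamma$ and $\pi$, the superscripts f and a mean level $l$, and c means level $l-1$.

### The algorithm

At level $l$ there are $N=N_l$ triples of positions $X_p^{n,s}$ with weights $w_p^{n,s}$, where $n\le N$ and $s\in\{\mathrm f,\mathrm a,\mathrm c\}$. Initially $X_0^{n,s}=x_0$ and $w_0^{n,s}=1$. Write $W_p^{n,s}=w_p^{n,s}/\sum_jw_p^{j,s}$, and let $\mathcal F_p$ be the history up to time $p$.

Given $\mathcal F_{p-1}$, do the following independently for each $n$. Draw ancestors $(A^{\mathrm f},A^{\mathrm a},A^{\mathrm c})$ with marginal laws $q^s$. Apply the coupled move to $(X_{p-1}^{A^s,s})_s$ to obtain $(X_p^{n,s})_s$. Set
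$$
w_p^{n,s}=g_p(X_p^{n,s})\,\frac{w_{p-1}^{A^s,s}}{Nq^s(A^s)}.\tag{1}
$$
We consider two rules for the ancestors.

**(M) Maximal coupling.** Take $q^s(j)=W_{p-1}^{j,s}$. All three ancestors equal $j$ with probability $\min_sW_{p-1}^{j,s}$, and the remaining mass is coupled arbitrarily.

**(S) Shared ancestors.** Take $q^s(j)=W_{p-1}^{j,\mathrm c}$ for every $s$, and $A^{\mathrm f}=A^{\mathrm a}=A^{\mathrm c}$.

Under (M), the fraction in (1) equals $N^{-1}\sum_jw_{p-1}^{j,s}$ for every $n$. Hence $W_p^{n,s}\propto g_p(X_p^{n,s})$, and **(M) is exactly the algorithm of [1]** (Algorithms 4 and 5 there). Call a coupling in (M) *blind* if it depends only on the three weight vectors. Drawing the residual indices independently, as in [3], is blind.

Fix a time $k$ and put
$$
D_l=\sum_{n=1}^N\Big(\tfrac12W_k^{n,\mathrm f}\varphi(X_k^{n,\mathrm f})+\tfrac12W_k^{n,\mathrm a}\varphi(X_k^{n,\mathrm a})-W_k^{n,\mathrm c}\varphi(X_k^{n,\mathrm c})\Big).
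$$
For $0\le L_0<L$, the estimator $\hat\pi$ is the ordinary particle filter estimate at level $L_0$, with $N_{L_0}$ particles, plus $\sum_{l=L_0+1}^LD_l$. The levels are independent. Write $\mathrm{MSE}=\mathbb E(\hat\pi-\pi_k^L(\varphi))^2$.

### The claimed bound

Theorem 4.1 of [1] asserts that under (M) there is a constant $C$ such that, for all $L_0<L$, all sample sizes and all $\kappa\in(0,\frac12)$,
$$
\mathrm{MSE}\le C\Bigg(\frac1{N_{L_0}}+\sum_{l=L_0+1}^L\bigg\{\frac{\Delta_l}{N_l}+\frac{\Delta_l^{1/2}+\Delta_l^{1/2-\kappa}}{N_l^2}\bigg\}+\sum_{\substack{L_0\le l,q\le L\\ l\ne q}}b_lb_q\Bigg),\tag{$\star$}
$$
where
$$
b_l=\frac1{N_l}\bigg\{\Big(\Delta_l+\frac{\Delta_l^{1/2-\kappa}}{N_l}\Big)^{1/2}+\Delta_l^{1/2}+\frac{\Delta_l^{1/2-\kappa}}{N_l}\bigg\}.
$$
In [1] the first $\Delta_q$ in $b_q$ is printed as $\Delta_l$. We use only $\Delta_q^{1/2}/N_q\le b_q\le4/N_q$, which holds either way.

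## 2. Results and previous work

**Theorem 1 (the claim is false).** *For each $m\ge1$ there are a model in dimension $3+m$ and a test function, satisfying all hypotheses of [1], and a constant $c>0$, with the following property. Under (M), at time $k=2$, for all $l\ge1$ and $N_l\ge2$:*

*(a) $\operatorname{Var}D_l\ge c\,\Delta_l^{1/2}/N_l$ for every blind coupling;*

*(b) $\operatorname{Var}D_l\ge c\,\Delta_l^{1/2}/N_l^{1+4/m}$ for every coupling.*

*Consequently $(\star)$ fails in dimension 4 for every blind coupling, and in dimension 8 for every coupling.*

Say that the noise *commutes* if $h_{ijk}=h_{ikj}$ for all indices. This holds, for example, if $d=1$ or if $\beta$ is constant. Put
$$
\delta_l=\Delta_l\ \text{ if the noise commutes},\qquad \delta_l=\Delta_l^{1/2}\ \text{ otherwise}.
$$

**Theorem 2 (the correct bounds).** *Assume (H). There is a constant $C$, depending only on the model, $k$ and $\varphi$, such that, with sums over $L_0<l\le L$:*

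*(a) under (M), for every coupling,*
$$\mathrm{MSE}\le C\Big(\frac1{N_{L_0}}+\sum_l\frac{\delta_l}{N_l}\Big);$$

*(b) under (S),*
$$\mathrm{MSE}\le C\Big(\frac1{N_{L_0}}+\sum_l\frac{\delta_l^2}{N_l}+\Big(\sum_l\frac{\delta_l}{N_l}\Big)^2\Big).$$

By Theorem 1(a), the terms $\Delta_l^{1/2}/N_l$ in part (a) cannot be improved in general.

**Corollary 3.** *Under (H), the bound $(\star)$ holds in full:*

1. *for the algorithm of [1], if the noise commutes;*
2. *for the algorithm of [1], if $k=1$;*
3. *for every model and every $k$, if (M) is replaced by (S).*

*Proof.* Case 1 is Theorem 2(a). Case 3 follows from Theorem 2(b), since $\delta_l^2\le\Delta_l$ and
$$\Big(\sum_l\delta_l/N_l\Big)^2\le\sum_l\Delta_l/N_l+\sum_{l\ne q}b_lb_q.$$
For $k=1$ the two rules coincide, which gives case 2. ∎

### Previous work

Jasra, Kamatani, Law and Zhou [3] analysed the maximal coupling of two filters. In our notation, their bound has terms $\delta_l/N_l$ and cross terms $(\delta_l\delta_q)^{1/2}/(N_lN_q)$. The rate in Theorem 2(a) is therefore theirs in substance, as is the idea of separating particles according to whether their ancestors agree.

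Shared ancestors with corrected weights are due to the same authors [4]. Chada, Franks, Jasra, Law and Vihola [5] developed this into the delta particle filter, and (S) is a version of it. Jasra and Yu [6] obtain an asymptotic variance of order $\Delta_l$ with a different coupling, which requires transition densities.

Beh, Del Moral and Jasra [7] prove a large-$N$ lower bound of order $\Delta_l/N$ for maximally coupled resampling. They assume a constant diffusion coefficient and a nondegeneracy condition. Their bound is compatible with $(\star)$.

All statements here about [1] concern the January 2023 preprint. I have not compared them with the theorem in the journal version. As I recall, that version presents the improved cost as an empirical finding, and [8] describes it in the same way, so the authors may know of the gap. I know of no earlier counterexample.

### What is new

The new results are Theorem 1, the cost lower bound in Corollary 8, and the removal of the cross terms in Theorem 2(a).

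The proof of Theorem 2 is also simpler than the analyses in [1] and [3]. It treats both rules at once and needs only first and second moments of the particle system. It uses no ellipticity, weak error estimates or regularity theory for the diffusion semigroup. By comparison, [1] uses thirteen lemmas and imports several more from [2] and [3].

Two standard devices are reproved below. One is the comparison of two fine steps with one coarse step [2]. The other is the martingale of unnormalised particle measures [9, §7.4].

## 3. Proof of Theorem 2

Fix a level, and write $\Delta,\delta,N$ for $\Delta_l,\delta_l,N_l$. Constants depend only on the model, $k$ and $\varphi$. We write $\|\cdot\|$ for the $L^2(\mathbb P)$ norm.

### One coupled move

**Lemma 4.** *If the coupled move takes $(x^s)_s$ to $(X^s)_s$, then for $s\in\{\mathrm f,\mathrm a\}$,*
$$
\big\|\,1\wedge|X^s-X^{\mathrm c}|\,\big\|\le C\big(1\wedge|x^s-x^{\mathrm c}|+\delta\big).
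$$

*Proof.* Swapping the increments in each pair preserves their law and the coarse path. So we may take $s=\mathrm f$. By (H), $h$ is bounded and Lipschitz.

Let $z,z'$ be independent $\mathcal N(0,\Delta I)$, and let $y=\Psi_\Delta(x,z)$. Two fine steps from $x$ differ from one coarse step by
$$
\begin{aligned}
r&=\Psi_\Delta(y,z')-\Psi_{2\Delta}(x,z+z')\\
&=(\alpha(y)-\alpha(x))\Delta+(\beta(y)-\beta(x))z'+\big(H_\Delta(y,z')-H_\Delta(x,z')\big)-h(x)[z,z']-h(x)[z',z].
\end{aligned}
$$
Uniformly in $x$, we have $y-x=\beta(x)z+O(\Delta)$ in $L^4$. So the first and third terms are $O(\Delta^{3/2})$ in $L^2$. By Taylor's formula, the second term is $2h(x)[z',z]+O(\Delta^{3/2})$ in $L^2$. Hence
$$
r=h(x)[z',z]-h(x)[z,z']+O(\Delta^{3/2})\quad\text{in }L^2 .
$$
The leading part is $O(\Delta)$, and it vanishes if the noise commutes. Thus $\mathbb E|r|^2\le C\Delta\delta^2$.

Only the first term of $r$ can have nonzero mean. Taylor's formula for $\alpha$ gives $|\mathbb Er|\le C\Delta^2\le C\Delta\delta$. (The misprinted $H_\Delta$ merely adds a bounded Lipschitz function to $\alpha$. In that case $|\mathbb Er|\le C\Delta^{3/2}$, which suffices for $\delta=\Delta^{1/2}$.)

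Let $e_t$ be the fine path minus the coarse path after $t$ coarse steps. The increment $\eta=e_{t+1}-e_t$ is the sum of two parts: $r$ evaluated at the fine point, and the difference of the coarse increments $\Psi_{2\Delta}(x,z+z')-x$ at the two points. Since $\alpha,\beta,h$ are Lipschitz, conditionally on the past we have
$$
|\mathbb E\eta|\le C\Delta(|e_t|+\delta),\qquad \mathbb E|\eta|^2\le C\Delta(|e_t|^2+\delta^2).
$$
Expanding $|e_t+\eta|^2$ gives
$$\|e_{t+1}\|^2\le(1+C\Delta)\|e_t\|^2+C\Delta\delta^2.$$
After $1/(2\Delta)$ steps, $\|X^{\mathrm f}-X^{\mathrm c}\|\le C(|e_0|+\delta)$. This proves the lemma when $|e_0|\le1$, and otherwise it is trivial. ∎

### The discrepancy within a triple

By (1) and induction on $p\le k$, all weights $w_p^{n,s}$ lie in $[1/C,C]$, and so do all the numbers $Nq^s(j)$. Define
$$
\rho_p^n=\sum_{s\in\{\mathrm f,\mathrm a\}}\Big(|w_p^{n,s}-w_p^{n,\mathrm c}|+1\wedge|X_p^{n,s}-X_p^{n,\mathrm c}|\Big)\le C .
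$$
Put $v=\delta$ under (M) and $v=\delta^2$ under (S). In both cases $\delta^2\le v$.

**Lemma 5.** *For all $p\le k$ and all $n$, we have $\mathbb E\rho_p^n\le C\delta$ and $\mathbb E(\rho_p^n)^2\le Cv$.*

*Proof.* We use induction, starting from $\rho_0^n=0$. Condition on $\mathcal F_{p-1}$ and put $\bar\rho=N^{-1}\sum_j\rho_{p-1}^j$.

Consider the event that all three ancestors of triple $n$ equal $j$. Its probability is at most $C/N$. On this event, the fraction in (1) for type $s$ differs from that for type c by at most $\bar\rho$ under (M), and by at most $C\rho_{p-1}^j$ under (S). Since $g_p$ is bounded and Lipschitz, Lemma 4 bounds the conditional $L^2$ norm of $\rho_p^n$, given this event, by
$$
C(\rho_{p-1}^j+\bar\rho+\delta).
$$

Under (S), these events exhaust all possibilities. Hence
$$\mathbb E(\rho_p^n)^2\le C\big(\max_j\mathbb E(\rho_{p-1}^j)^2+\delta^2\big),$$
and both claims follow.

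Under (M), the ancestors disagree with conditional probability
$$
\sum_j\Big(W_{p-1}^{j,\mathrm c}-\min_sW_{p-1}^{j,s}\Big)\le\sum_{j,s}|W_{p-1}^{j,s}-W_{p-1}^{j,\mathrm c}|\le\frac{2\sum_{j,s}|w_{p-1}^{j,s}-w_{p-1}^{j,\mathrm c}|}{\sum_jw_{p-1}^{j,\mathrm c}}\le C\bar\rho .
$$
Since $\rho_p^n\le C$, we get $\mathbb E\rho_p^n\le C(\mathbb E\bar\rho+\delta)$ and $\mathbb E(\rho_p^n)^2\le C\,\mathbb E\rho_p^n$. Both claims follow. ∎

### One martingale

Put $\Gamma_p^s(\psi)=N^{-1}\sum_nw_p^{n,s}\psi(X_p^{n,s})$. By (1),
$$
\mathbb E\big[\Gamma_p^s(\psi)\mid\mathcal F_{p-1}\big]=\Gamma_{p-1}^s\big(P^s(g_p\psi)\big).\tag{2}
$$
Call a pair of functions $(\psi,\tilde\psi)$ *close* if both are bounded by $C$ and
$$
|\psi(x)-\tilde\psi(\tilde x)|\le C(1\wedge|x-\tilde x|+\delta)\quad\text{for all }x,\tilde x.
$$

**Lemma 6.** *Let $(\psi,\tilde\psi)$ be close and let $s\in\{\mathrm f,\mathrm a\}$. Then $T=\Gamma_k^s(\psi)$ and $\tilde T=\Gamma_k^{\mathrm c}(\tilde\psi)$ have means $\gamma_k^s(\psi)$ and $\gamma_k^{\mathrm c}(\tilde\psi)$, and variances at most $C/N$. Moreover,*
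$$
\operatorname{Var}(T-\tilde T)\le Cv/N,\qquad \mathbb E|T-\tilde T|\le C\delta .
$$

*Proof.* Set $\psi_k=\psi$ and $\psi_{p-1}=P^s(g_p\psi_p)$. Define $\tilde\psi_p$ in the same way from $\tilde\psi$ and $P^{\mathrm c}$. Multiplying by $g_p$ preserves closeness. By Lemma 4, so does applying $(P^s,P^{\mathrm c})$. Thus every pair $(\psi_p,\tilde\psi_p)$ is close.

By (2), $T_p=\Gamma_p^s(\psi_p)$ and $\tilde T_p=\Gamma_p^{\mathrm c}(\tilde\psi_p)$ are martingales. They start at the constants $\gamma_k^s(\psi)$ and $\gamma_k^{\mathrm c}(\tilde\psi)$, and they end at $T$ and $\tilde T$.

Given $\mathcal F_{p-1}$, the difference $T_p-\tilde T_p$ is an average of $N$ independent terms. The $n$th has absolute value at most $C(\rho_p^n+\delta)$. Lemma 5 now gives $\mathbb E|T-\tilde T|\le C\delta$ and
$$
\operatorname{Var}(T-\tilde T)=\sum_{p=1}^k\mathbb E\operatorname{Var}(T_p-\tilde T_p\mid\mathcal F_{p-1})\le Cv/N .
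$$
The same identity applies to $T_p$ and $\tilde T_p$ separately. Their terms are bounded, so each variance is at most $C/N$. ∎

### Normalisation

**Lemma 7.** *For $s\in\{\mathrm f,\mathrm a\}$, the error*
$$
\mathcal E=\Big(\frac{\Gamma_k^s(\varphi)}{\Gamma_k^s(1)}-\pi_k^s(\varphi)\Big)-\Big(\frac{\Gamma_k^{\mathrm c}(\varphi)}{\Gamma_k^{\mathrm c}(1)}-\pi_k^{\mathrm c}(\varphi)\Big)
$$
*satisfies $\mathbb E\mathcal E^2\le Cv/N$ and $|\mathbb E\mathcal E|\le C\min(\delta,\sqrt v/N)$.*

*Proof.* Write $\mathcal E=U/Z-\tilde U/\tilde Z$. Here $Z=\Gamma_k^s(1)$ and $U=\Gamma_k^s(\varphi-\pi_k^s(\varphi))$, and tildes denote the coarse versions. The variables $U,\tilde U$ are bounded and centred. The variables $Z,\tilde Z$ and their means $\zeta,\tilde\zeta$ lie in $[1/C,C]$.

Apply Lemma 6 to the pairs $(1,1)$ and $(\varphi,\varphi)$ and take means. This gives $|\zeta-\tilde\zeta|\le C\delta$ and $|\pi_k^s(\varphi)-\pi_k^{\mathrm c}(\varphi)|\le C\delta$. The pair of functions defining $(U,\tilde U)$ is therefore close, and Lemma 6 applies to it as well. In particular,
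$$
|\mathbb E\mathcal E|\le C\,\mathbb E\big(|U-\tilde U|+|Z-\tilde Z|\big)\le C\delta .
$$

Put $K=1/Z-1/\tilde Z$ and $K_0=1/\zeta-1/\tilde\zeta$. Then $|K_0|\le C\delta$ and
$$
K-K_0=\frac{(\tilde Z-Z)-(\tilde\zeta-\zeta)}{Z\tilde Z}+(\tilde\zeta-\zeta)\Big(\frac1{Z\tilde Z}-\frac1{\zeta\tilde\zeta}\Big).
$$
So $\|K-K_0\|\le C\sqrt{v/N}$ by Lemma 6. Now
$$
\mathcal E=\Big[\frac{U-\tilde U}{\zeta}+K_0\tilde U\Big]+(U-\tilde U)\Big(\frac1Z-\frac1\zeta\Big)+(K-K_0)\,\tilde U .
$$
The bracket is centred and has norm at most $C\sqrt{v/N}$. In each of the two remaining products, the first factor has norm at most $C\sqrt{v/N}$. The second factor is bounded and has norm at most $C/\sqrt N$. Boundedness gives $\|\mathcal E\|\le C\sqrt{v/N}$, and Cauchy–Schwarz gives $|\mathbb E\mathcal E|\le C\sqrt v/N$. ∎

### Summing over levels

The filter at level $L_0$ has the law of the coarse system at level $L_0+1$ run with $N_{L_0}$ particles. Its error is thus of the form $\tilde U/\tilde Z$, with second moment at most $C/N_{L_0}$.

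The error $\mathcal E_l=D_l-(\pi_k^l-\pi_k^{l-1})(\varphi)$ is the average of the two errors in Lemma 7. By independence of the levels,
$$
\mathrm{MSE}\le\frac C{N_{L_0}}+2\sum_l\mathbb E\mathcal E_l^2+2\Big(\sum_l|\mathbb E\mathcal E_l|\Big)^2 .
$$
Under (S) we have $v=\delta_l^2$, and Lemma 7 gives (b).

Under (M) we have $v=\delta_l$. Bounding the minimum in Lemma 7 by the geometric mean gives $|\mathbb E\mathcal E_l|\le C\delta_l^{1/4}(\delta_l/N_l)^{1/2}$. Since $\sum_{l\ge1}\delta_l^{1/2}<\infty$, Cauchy–Schwarz yields
$$\Big(\sum_l|\mathbb E\mathcal E_l|\Big)^2\le C\sum_l\delta_l/N_l.$$
This proves (a). ∎

## 4. Proof of Theorem 1

The antithetic construction makes the *average* of the fine and antithetic weights close to the coarse weight. Rule (M) keeps a triple together only if *each* of them is close to it. We exploit this with a bounded, elliptic variant of the Clark–Cameron example used in [2].

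### The model

Write $x=(\theta,y,r)\in\mathbb R\times\mathbb C\times\mathbb R^m\cong\mathbb R^d$, and take $x_0=0$. Fix an orthogonal matrix $O$ whose first row is proportional to $\mathbf 1=(1,\dots,1)$. Writing $Oz=(u,v,\xi)\in\mathbb R\times\mathbb C\times\mathbb R^m$, define
$$
\alpha=0,\qquad \beta(x)z=(u,\ e^{\mathrm i\theta}v,\ \xi).
$$
The matrix $\beta(x)$ is orthogonal and all its derivatives are bounded. In particular, the signal is a standard Brownian motion.

We have $h(x)[z,z]=(0,\frac{\mathrm i}2e^{\mathrm i\theta}uv,0)$. This quadratic form has trace zero. It also vanishes at $z=\mathbf 1$, where $v=0$. So both readings of $H_\Delta$ give the same step:
$$
(\theta,y,r)\longmapsto\big(\theta+u,\ \ y+e^{\mathrm i\theta}(1+\tfrac{\mathrm i}2u)v,\ \ r+\xi\big).\tag{3}
$$

Observations take values in $\{0,1,2\}$, with probabilities
$$
g(x,1)=\tfrac1{10}\exp(\arctan\operatorname{Re}y),\qquad g(x,2)=\tfrac12,\qquad g(x,0)=\tfrac12-g(x,1).
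$$
These are bounded away from zero, since $e^{\pi/2}<5$. The data are $1,2,2,\dots$, and the test function is $\varphi(x)=\sum_{b=1}^m\sin r_b$. All hypotheses of [1] hold.

At time 1 the $N$ triples are i.i.d. Write $W^{j,s}=W_1^{j,s}$. The three members of triple $j$ have the same $r$-coordinate $R^j\sim\mathcal N(0,I_m)$. The family $(R^j)_j$ is independent of the weights.

### Step 1: the weights differ by order $\Delta^{1/2}$

We show that, for $N\ge2$,
$$
\tau:=\mathbb E\sum_j(W^{j,\mathrm c}-W^{j,\mathrm f})_+\ \ge\ c\,\Delta^{1/2}.\tag{4}
$$

Let $Y$ and $\tilde Y$ be the fine and coarse values of $\operatorname{Re}y$ in one triple at time 1. Given the increments $(u_t)$, they are jointly centred Gaussian. By (3),
$$\mathbb EY^2=1+\Delta/4,\qquad \mathbb E\tilde Y^2=1+\Delta/2.$$

In the fine value of $y$ minus the coarse value, the coefficient of $v_{2t-1}$ has modulus $|u_{2t}|/2$. So the conditional variance $\sigma^2$ of $Y-\tilde Y$ satisfies
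$$
\sigma^2\ge\frac\Delta4\sum_{t=1}^Mu_{2t}^2=\frac\Delta8\cdot\frac1M\sum_{t=1}^MG_t^2,
$$
where $M=1/(2\Delta)$ and the $G_t$ are standard normal. Put $\mu=\mathbb E|G_1|^{1/2}$. By concavity of the fourth root,
$$
\mathbb E|Y-\tilde Y|^{1/2}=\mu\,\mathbb E\sigma^{1/2}\ge\mu^2(\Delta/8)^{1/4}.
$$

Let $\chi=\arctan Y-\arctan\tilde Y$, which is centred by symmetry. The mean value theorem gives $|Y-\tilde Y|\le|\chi|(1+Y^2+\tilde Y^2)$. By Cauchy–Schwarz,
$$
\mathbb E|\chi|\ge\frac{(\mathbb E|Y-\tilde Y|^{1/2})^2}{\mathbb E(1+Y^2+\tilde Y^2)}\ge\frac{\mu^4}4\Big(\frac\Delta8\Big)^{1/2}.
$$

Now $\log W^{j,\mathrm f}-\log W^{j,\mathrm c}=\chi_j-\lambda$. Here the $\chi_j$ are independent copies of $\chi$, and the random variable $\lambda$ does not depend on $j$. Every $W^{j,s}$ is at least $e^{-\pi}/N$, so
$$|W^{j,\mathrm f}-W^{j,\mathrm c}|\ge e^{-\pi}|\chi_j-\lambda|/N.$$
Exchangeability, the triangle inequality and Jensen's inequality give
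$$
\tau=\frac12\,\mathbb E\sum_j|W^{j,\mathrm f}-W^{j,\mathrm c}|\ge\frac{e^{-\pi}}4\,\mathbb E\big(|\chi_1-\lambda|+|\chi_2-\lambda|\big)\ge\frac{e^{-\pi}}4\,\mathbb E|\chi_1-\chi_2|\ge\frac{e^{-\pi}}4\,\mathbb E|\chi| .
$$
This proves (4).

### Step 2: different ancestors cannot cancel

Let $\omega^j=(e^{\mathrm iR_b^j})_{b\le m}\in\mathbb C^m$. Let $A_n^s$ be the ancestors of triple $n$ at time 2. Let $\Xi^n\sim\mathcal N(0,I_m)$ be the increment of its $r$-coordinate over $[1,2]$, which is common to its three members. Since $g_2$ is constant,
$$
D_l=\frac1N\sum_{n=1}^N\sum_{b=1}^m\operatorname{Im}\big(e^{\mathrm i\Xi_b^n}V_b^n\big),\qquad V^n=\tfrac12\omega^{A_n^{\mathrm f}}+\tfrac12\omega^{A_n^{\mathrm a}}-\omega^{A_n^{\mathrm c}} .
$$
The $\Xi_b^n$ are independent of each other and of $(V^n)_n$.

For a standard normal $G$, the variables $\sin G$ and $\cos G$ are uncorrelated and have positive variances. Hence $\operatorname{Var}\operatorname{Im}(e^{\mathrm iG}V)\ge c|V|^2$ for every $V\in\mathbb C$.

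For complex numbers $a_1,a_2,a_3$ of modulus one,
$$
\big|\tfrac12a_1+\tfrac12a_2-a_3\big|\ge1-\tfrac12\operatorname{Re}(a_1\bar a_3)-\tfrac12\operatorname{Re}(a_2\bar a_3)\ge\tfrac14|a_1-a_3|^2 .
$$
Conditioning on $(V^n)_n$ therefore gives
$$
\operatorname{Var}D_l\ge\frac c{N^2}\sum_{n=1}^N\mathbb E\big|\omega^{A_n^{\mathrm f}}-\omega^{A_n^{\mathrm c}}\big|_\infty^4,\tag{5}
$$
where $|\cdot|_\infty$ is the largest modulus of a coordinate.

### Step 3: the ancestors do differ

For every coupling, the marginal laws alone imply
$$
\mathbb P(A_n^{\mathrm c}=j,\ A_n^{\mathrm f}\ne j\mid\mathcal F_1)\ge(W^{j,\mathrm c}-W^{j,\mathrm f})_+ .\tag{6}
$$

*Part (a).* For a blind coupling, the ancestors are independent of $(\omega^j)_j$. So each expectation in (5) equals $\mathbb P(A_n^{\mathrm f}\ne A_n^{\mathrm c})\,\mathbb E|\omega^1-\omega^2|_\infty^4$. By (6) this is at least $c\tau$, and (4) gives (a).

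*Part (b).* Put $Q_j=\min_{i\ne j}|\omega^i-\omega^j|_\infty$. These variables are identically distributed and independent of the weights. By (6), each expectation in (5) is at least
$$
\sum_j\mathbb E\big[(W^{j,\mathrm c}-W^{j,\mathrm f})_+\,Q_j^4\big]=\tau\,\mathbb EQ_1^4 .
$$
The $\omega^j$ are i.i.d. with a bounded density on the $m$-torus, so $\mathbb P(Q_1\le t)\le CNt^m$. Taking $t=(2CN)^{-1/m}$ gives $\mathbb EQ_1^4\ge cN^{-4/m}$. Together with (4), this gives (b).

### Step 4: failure of $(\star)$

For an integer $n\ge1$, take
$$
N=2^n,\quad L=2n,\quad L_0=L-1,\quad N_L=N,\quad N_{L_0}=N^3,\quad \kappa=\tfrac1{20}.
$$
Then $\Delta_L=N^{-2}$, and the right side of $(\star)$ is $O(N^{-2.9})$.

By independence of the levels, $\mathrm{MSE}\ge\operatorname{Var}D_L$. For $m=1$ and a blind coupling, this is at least $cN^{-2}$. For $m=5$ and any coupling, it is at least $cN^{-2.8}$. Both contradict $(\star)$ as $n\to\infty$. ∎

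### Where the argument of [1] fails

Lemma C.6 of [1] asserts that the expected fraction of triples whose ancestral lines have split is $O(\Delta+\Delta^{1/2-\kappa}/N)$. In our example, (4) and (6) show that it is at least $c\Delta^{1/2}$ for every $N\ge2$.

The faulty step concerns two weight differences, called $\alpha_i$ and $\beta_i$ there. From $\alpha_i\ge|\beta_i|$ and $|\beta_i|\le\Delta^\kappa$, the proof concludes that $\alpha_i\ge\Delta^\kappa$. This does not follow.

## 5. Cost

As in [1], the cost per observation is $\sum_{l=L_0}^LN_l/\Delta_l$. From $(\star)$ and a discretisation bias of order $\Delta_L$, the preprint deduces a cost of $O(\epsilon^{-2}\log^2\epsilon)$ for root mean square error $\epsilon$. By Corollary 3, this deduction stands for commuting noise and for rule (S). For (M) in general, its conclusion is false.

**Corollary 8.** *There are a model and a test function satisfying the hypotheses of [1] with the following property. Let $\pi_2$ be the exact filter at time 2. Under (M) with a blind coupling, any choice of levels and sample sizes with $N_L\ge2$ and $\mathbb E(\hat\pi-\pi_2(\varphi))^2\le\epsilon^2$ has cost at least $c\,\epsilon^{-5/2}$.*

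*Proof.* Take the model of Section 4 with $m=1$. Append an independent, unobserved copy $(\theta',y')$ of $(\theta,y)$, and put $\varphi=\sin r+\cos\operatorname{Re}y'$. Then $\pi_2(\varphi)=e^{-1}$.

Condition also on the new coordinates in Step 2. Then (5) still holds, so $\operatorname{Var}\hat\pi\ge c\Delta_L^{1/2}/N_L$.

The ancestors are independent of the noise driving $(r,\theta',y')$. At time 2 these coordinates of each particle therefore have the law given by the scheme (3). With step $\Delta$, and given the increments $(u_t')$ of $\theta'$, the variable $\operatorname{Re}y'$ is centred Gaussian with variance $2+\frac\Delta4\sum_{t\le2/\Delta}(u_t')^2$. Hence $\varphi$ has mean $e^{-1}(1+\Delta^2/4)^{-1/\Delta}$.

The normalised weights at time 2 are uniform, so these means telescope over the levels. By Bernoulli's inequality,
$$
\pi_2(\varphi)-\mathbb E\hat\pi=e^{-1}\Big(1-(1+\Delta_L^2/4)^{-1/\Delta_L}\Big)\ge\frac{\Delta_L}{5e}.
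$$
Accuracy $\epsilon$ thus forces $\Delta_L\le5e\epsilon$ and $N_L\ge c\Delta_L^{1/2}\epsilon^{-2}$. It follows that $N_L/\Delta_L\ge c\,\epsilon^{-5/2}$. ∎

This order is attained whenever the discretisation bias is $O(\Delta_L)$. In Theorem 2(a), take $L_0=0$, $\Delta_L\asymp\epsilon$ and $N_l=\lceil\epsilon^{-2}\Delta_l^{3/4}\Delta_L^{-1/4}\rceil$.

As in [1], all constants depend on $k$. No claim is made about long-time behaviour under either rule.
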